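\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Plane graphs have facial parity vertex colorings with 36 colors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A facial parity coloring of a 2-connected plane graph is a proper vertex coloring in which every color that occurs on a face occurs there an odd number of times. Czap and Jendrol' conjectured that a bounded number of colors can meet this parity condition, and the best known bound is 97, due to Kaiser, Ruck\'y, Stehl\'{\i}k and \v{S}krekovski. We prove that 36 colors meet the parity condition on all hyperedges of any planar hypergraph. It follows that
(1) every 2-connected loopless plane graph has a facial parity coloring with 36 colors, and
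(2) every planar graph has strong odd chromatic number at most 144,
which improves the bound 388 of Caro, Petru\v{s}evski, \v{S}krekovski and Tuza.
\end{abstract}

\section{Introduction}

A \textit{facial parity coloring} of a 2-connected plane graph is a proper vertex coloring such that, on the boundary of each face, every color occurs either an odd number of times or not at all.
In 2009, Czap and Jendrol' \cite{CJ} introduced this parity condition, without requiring properness, and conjectured that a bounded number of colors is always enough.
Czap, Jendrol' and Voigt \cite{CJV} proved the conjecture, even for proper colorings, with 118 colors. The best bound so far is the following.

\begin{theorem}[Kaiser, Ruck\'y, Stehl\'{\i}k and \v{S}krekovski \cite{KRSS}]\label{thm97}
Every 2-connected loopless plane graph has a facial parity coloring with at most 97 colors.
\end{theorem}

\begin{problem}\label{proA}
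What is the least integer $a$ such that every 2-connected loopless plane graph has a facial parity coloring with at most $a$ colors?
\end{problem}

Examples in \cite{KRSS} show that $a\geq 10$, and \v{S}torgel \cite{Storgel} raised this to $a\geq 12$. Much smaller upper bounds than 97 are known for special classes, such as outerplane graphs \cite{Czap,WFW}.

The same condition has been studied with neighborhoods in place of faces. Following Kwon and Park \cite{KP}, a proper coloring is \textit{strong odd} if, in the open neighborhood of each vertex, every color occurs either an odd number of times or not at all. The least number of colors in such a coloring of $G$ is denoted by $\chi_{so}(G)$. Theorem \ref{thm97} and the Four Color Theorem lead to a bound for planar graphs.

\begin{theorem}[Caro, Petru\v{s}evski, \v{S}krekovski and Tuza \cite{CPST}]
Every planar graph $G$ satisfies $\chi_{so}(G)\leq 388$.
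\end{theorem}

\begin{problem}\label{proB}
What is the least integer $b$ such that $\chi_{so}(G)\leq b$ for every planar graph $G$?
\end{problem}

Boundedness of $\chi_{so}$ was later extended to proper minor-closed classes by Goetze et al.\ \cite{GKKPPU} and to classes of bounded expansion by Pilipczuk \cite{Pil}. Manattu, Vinay and Lakshmanan \cite{MVL} constructed planar graphs that need 17 colors. To our knowledge, all upper bounds on $b$ proved so far exceed 350.

We prove that $a\leq 36$ and $b\leq 144$. This does not determine $a$ or $b$, and the exact values remain open.

The proof has two steps. We first split the vertices into nine classes, in such a way that the parity problem inside each class becomes an edge-coloring problem for a simple graph. A theorem of Pyber \cite{Pyber} then solves each of these problems with four colors. The use of odd edge-colorings is not new. They were applied to the edge version of Problem \ref{proA} in \cite{CJKS}. Closer to our argument, Choi and Chu \cite{CC} bound $\chi_{so}$ for graphs of maximum average degree below $4-\varepsilon$ by taking an orientation of out-degree at most 2, viewing each vertex as an edge between its out-neighbors, and refining an auxiliary proper coloring by odd 6-edge-colorings of multigraphs. Our contribution is the first step, Theorem \ref{thm9} below.

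\subsection{Notation and statement of the main theorem}

Hypergraphs are finite and may have repeated or empty hyperedges. The \textit{incidence graph} $I(H)$ of a hypergraph $H$ is the simple bipartite graph whose nodes are the vertices and the hyperedges of $H$, with $v$ adjacent to $e$ when $v\in e$. We call $H$ \textit{planar} if $I(H)$ is planar.

A coloring is \textit{odd on} a set $S$ if every color that occurs on $S$ occurs there an odd number of times. A \textit{parity coloring} of $H$ is a vertex coloring that is odd on every hyperedge.

\begin{theorem}\label{thm36}
Every planar hypergraph has a parity coloring with at most 36 colors.
\end{theorem}

Both announced bounds follow quickly.

\begin{corollary}
Every 2-connected loopless plane graph has a facial parity coloring with at most 36 colors.
\end{corollary}

\begin{proof}
Take as hyperedges the vertex sets of all faces and of all edges. This hypergraph is planar. A coloring that is odd on the two ends of an edge gives them distinct colors, so Theorem \ref{thm36} yields the required coloring.
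\end{proof}

\begin{corollary}
Every planar graph $G$ satisfies $\chi_{so}(G)\leq 36\chi(G)\leq 144$.
\end{corollary}

\begin{proof}
Let $V_1,\ldots,V_{\chi(G)}$ be the classes of a proper coloring. Let $H_i$ be the hypergraph on $V_i$ with a hyperedge $N(u)\cap V_i$ for each $u\notin V_i$. Its incidence graph is a subgraph of $G$. Apply Theorem \ref{thm36} to the hypergraphs $H_i$ with pairwise disjoint sets of colors. The resulting coloring of $G$ is proper and is odd on every neighborhood. The second inequality is the Four Color Theorem.
\end{proof}

We now describe the first step. A \textit{marked hypergraph} is a hypergraph $H$ with a fixed plane drawing of $I(H)$, in which each vertex of each hyperedge $e$ is declared to be either a \textit{pole} of $e$ or a \textit{child} of $e$. In the latter case, $e$ is a \textit{parent} of that vertex. We require the following two properties.
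\begin{enumerate}[(M1)]
\item Every vertex has at most two parents, and every hyperedge has at most two poles.
\item If a hyperedge $e$ lies on a 4-cycle $C$ of $I(H)$, then no pole of $e$ lies strictly inside $C$.
\end{enumerate}

Two distinct vertices of a hyperedge $e$ \textit{conflict in $e$} if at least one of them is a pole of $e$. Two vertices \textit{conflict} if they conflict in some hyperedge. For distinct hyperedges $f$ and $g$, let $B(f,g)$ be the set of their common children. The nonempty sets of this form are called \textit{bundles}. By (M1), they are pairwise disjoint.

A coloring of a marked hypergraph is \textit{good} if conflicting vertices receive distinct colors and the coloring is odd on every bundle.

\begin{theorem}\label{thm9}
Every marked hypergraph has a good coloring with at most 9 colors.
\end{theorem}

Section 2 proves Theorem \ref{thm9} by discharging. To derive Theorem \ref{thm36} from it, we need two more facts.

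\begin{theorem}[Pyber \cite{Pyber}]\label{thmPyber}
Every simple graph has an edge-coloring with at most 4 colors that is odd on the set of edges at each vertex.
\end{theorem}

The second fact is a form of the existence of 2-orientations of quadrangulations, see de Fraysseix and Ossona de Mendez \cite{FO}. We include the short argument.

\begin{lemma}\label{lemMark}
Every planar hypergraph can be made into a marked hypergraph.
\end{lemma}

\begin{proof}
Like every simple bipartite planar graph, $I(H)$ is a subgraph of a simple plane quadrangulation $Q$. We use the drawing inherited from $Q$. By Euler's formula, a 4-cycle of $Q$ with $k$ nodes strictly inside has exactly $2k$ edges strictly inside.

Call a node or an edge of $Q$ \textit{inner} if it is not on the outer 4-cycle. Consider a set of inner edges, and let $Z$ be the set of their inner ends. Together with the outer cycle, these edges form a simple bipartite planar graph on $|Z|+4$ nodes. Hence there are at most $2|Z|$ of them. By Hall's theorem, each inner edge can be assigned to one of its inner ends so that no node gets more than two edges. By the count above, applied to the outer cycle, every inner node gets exactly two. Assign the four outer edges to four distinct ends.

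Declare $v\in e$ to be a child of $e$ if the edge $ve$ is assigned to $v$, and a pole of $e$ otherwise. Then (M1) holds. Let $C$ be a 4-cycle of $I(H)$ with $k$ nodes of $Q$ strictly inside. These nodes get $2k$ edges, all lying inside $C$, so they get all the edges inside $C$. Thus a vertex strictly inside $C$ is a child of every hyperedge on $C$ that contains it. This is (M2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm36}, assuming Theorem \ref{thm9}]
Mark $H$ by Lemma \ref{lemMark}, and let $\phi$ be a good 9-coloring. For each color $i$, define a loopless multigraph $D_i$ as follows. Start with one node for each hyperedge of $H$. Represent each vertex $v$ with $\phi(v)=i$ by an edge joining its two parents. If $v$ has fewer than two parents, use new nodes of degree 1 for the missing ends.

Since $\phi$ is odd on every bundle, any two adjacent nodes of $D_i$ are joined by an odd number of edges. Apply Theorem \ref{thmPyber} to the underlying simple graph, and give parallel edges the color of the edge that represents them. We obtain a 4-edge-coloring $\psi_i$ of $D_i$ that is still odd on the set of edges at each node. Color each vertex $v$ of $H$ with the pair $(\phi(v),\psi_{\phi(v)}(v))$. At most 36 colors are used.

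Fix a hyperedge $e$ and a color $i$, and let $S=e\cap\phi^{-1}(i)$. If $S$ contains a pole of $e$, then $|S|=1$, because this pole conflicts with all other vertices of $e$. Otherwise, $S$ is exactly the set of edges of $D_i$ at the node $e$. In both cases the new coloring is odd on $S$. Hence it is odd on $e$.
\end{proof}

\section{The proof of Theorem \ref{thm9}}

Assume that the theorem fails, and let $H$ be a marked hypergraph without a good 9-coloring that has as few vertices as possible. Clearly, $V(H)\neq\emptyset$.

Deleting a vertex means removing it from $V(H)$ and from all hyperedges, while keeping all the hyperedges, the rest of the drawing and all other marks. This preserves (M1) and (M2). It changes neither the parents of the remaining vertices nor the conflicts between them.

\subsection{Structure of the minimal counterexample $H$}

Call two vertices \textit{rivals} if they conflict or if they form a bundle of size 2.

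\begin{lemma}\label{lemRivals}
Every vertex that is not in a bundle of size at least 3 has at least 9 rivals.
\end{lemma}

\begin{proof}
Suppose that such a vertex $v$ has at most 8 rivals. Take a good 9-coloring of $H-v$ and give $v$ a color used on none of its rivals. If $v$ lies in a bundle, then this bundle consists of $v$ alone or of two vertices with distinct colors. So we obtain a good 9-coloring of $H$, a contradiction.
\end{proof}

Let $B(f,g)$ be a bundle of size $k\geq 2$. The edges of $I(H)$ between $\{f,g\}$ and $B(f,g)$ form a plane copy of $K_{2,k}$. Its bounded faces are the \textit{pockets} of the bundle. We can number the vertices of the bundle $x_1,\ldots,x_k$ so that the pockets are bounded by the 4-cycles $fx_igx_{i+1}$ for $1\leq i<k$. A pocket is \textit{empty} if it contains no vertex of $H$. An empty pocket may contain hyperedges.

\begin{lemma}\label{lemPocket}
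Every bundle of size at least 3 has a nonempty pocket.
\end{lemma}

\begin{proof}
Suppose that $B(f,g)=\{x_1,\ldots,x_k\}$, numbered as above, has $k\geq 3$ and only empty pockets. Let $1<i<k$. A hyperedge other than $f$ and $g$ that contains $x_i$ lies in one of the two pockets at $x_i$. It is therefore a subset of $\{x_{i-1},x_i\}$ or of $\{x_i,x_{i+1}\}$. Thus $x_i$ can conflict only with $x_{i-1}$, with $x_{i+1}$, and with the poles of $f$ and $g$.

Delete $x_2,\ldots,x_{k-1}$ and take a good 9-coloring $\phi$ of what remains. There, $\{x_1,x_k\}$ is a bundle, so $\phi(x_1)\neq\phi(x_k)$. The poles of $f$ and $g$ use at most four colors, and these differ from $\phi(x_1)$ and $\phi(x_k)$. After renaming the colors, we may assume that $\phi(x_1)=1$, that $\phi(x_k)=2$, and that no pole of $f$ or $g$ has a color in $\{1,\ldots,5\}$.

Define words $w_k$ of length $k$ by
\[
w_3=132,\qquad w_4=1342,\qquad w_5=13452,\qquad w_6=121212,
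\]
and $w_{k+4}=1212\,w_k$ for $k\geq 3$. Each $w_k$ starts with 1, ends with 2, and has no two equal consecutive letters. Moreover, each of its letters occurs an odd number of times. Coloring $x_1,\ldots,x_k$ according to $w_k$ extends $\phi$ to a good 9-coloring of $H$, a contradiction.
\end{proof}

We next choose a part of $H$ in which Lemma \ref{lemRivals} applies to every vertex. If some bundle has a nonempty pocket, then among all nonempty pockets of all bundles choose one containing the fewest vertices. Let $C=fxgy$ be its boundary, where $f$ and $g$ are the hyperedges. If there is no nonempty pocket, draw a new 4-cycle $C=fxgy$ around $I(H)$, and regard $x,y$ as new vertices that are children of two new hyperedges $f,g$.

In both cases, let $X$ be the set of vertices strictly inside $C$. Then $X\neq\emptyset$. Every hyperedge other than $f$ and $g$ that meets $X$ lies strictly inside $C$, and so it is a subset of $X\cup\{x,y\}$.

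\begin{lemma}\label{lemX}
The set $X$ has the following properties.
\begin{enumerate}[(1)]
\item No vertex of $X\cup\{x,y\}$ is a pole of $f$ or $g$, and no vertex of $X$ belongs to both $f$ and $g$.
\item Every bundle $B$ that meets $X$ is contained in $X$ and has size at most 2. If $|B|=2$, then its two vertices are consecutive around some hyperedge strictly inside $C$.
\item Every vertex of $X$ has at least 9 rivals in $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) This is clear if $C$ is a new cycle. Otherwise, the first claim follows from (M2) and from $x,y\in B(f,g)$. A vertex of $X$ in both $f$ and $g$ would then belong to $B(f,g)$. But no vertex of a bundle lies in one of its own pockets.

(2) Let $B=B(p,q)$. By (1), $\{p,q\}\neq\{f,g\}$, so we may assume that $p$ lies strictly inside $C$. Then $B\subseteq X\cup\{x,y\}$. The parents of $x$ and $y$ are $f$ and $g$, and hence $B\subseteq X$.

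As $q$ lies inside or on $C$, every pocket of $B$ lies inside $C$. Such a pocket contains fewer than $|X|$ vertices, since it contains no vertex of $B$. By the choice of $C$, all pockets of $B$ are empty, and Lemma \ref{lemPocket} gives $|B|\leq 2$. If $|B|=2$, then no edge of $I(H)$ at $p$ enters the empty pocket of $B$. So the two vertices of $B$ are consecutive around $p$.

(3) This follows from (2) and Lemma \ref{lemRivals}.
\end{proof}

Erase everything strictly outside $C$. In its place draw two paths $fsg$ and $ftg$, where $s$ and $t$ are new vertices, so that $x,s,t,y$ are consecutive around $f$ and also around $g$. Declare $s$ and $t$ to be poles of both $f$ and $g$. Denote the resulting hypergraph by $H^*$, and let $Y=\{x,y,s,t\}$. Thus $V(H^*)=X\cup Y$, and $H^*$ satisfies (M1) by Lemma \ref{lemX}(1).

\begin{lemma}\label{lemStar}
Every vertex of $X$ has at least 9 rivals in $H^*$.
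\end{lemma}

\begin{proof}
Let $v\in X$. The bundle of $v$, if there is one, is unchanged, and so are the conflicts in hyperedges strictly inside $C$. By Lemma \ref{lemX}(1), $v$ belongs to at most one of $f$ and $g$, and only as a child. If it belongs to one of them, then it loses at most two rivals, namely the former poles of that hyperedge, and it gains $s$ and $t$. Now apply Lemma \ref{lemX}(3).
\end{proof}

From now on, all hyperedges are those of $H^*$. A hyperedge is \textit{large} if it has two poles and at least two children. In particular, $f$ and $g$ are large.

\begin{lemma}\label{lemG}
There is a connected loopless plane multigraph $G$ on $X\cup Y$ with the following properties.
\begin{enumerate}[(1)]
\item Every face has length at least 3.
\item Each large hyperedge $e$ has a face $F_e$ of its own, bounded by a cycle through the vertices of $e$ in their cyclic order around $e$.
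\item If $v\in X$ and $u$ is a rival of $v$ in $H^*$, then $u$ and $v$ are adjacent in $G$ or conflict in a large hyperedge.
\end{enumerate}
\end{lemma}

\begin{proof}
For each hyperedge $e$ with $|e|\geq 2$, thicken the star at $e$ in $I(H^*)$ to a closed disc that has the vertices of $e$ on its boundary. We do this so that distinct discs meet only in common vertices. Draw the boundary of each disc as a cycle of length $|e|$. If $e$ has exactly one pole, also join this pole, inside the disc, to all vertices of $e$ that are not next to it on the cycle.

The discs of the large hyperedges are now faces as in (2). A hyperedge that has two poles and is not large has at most three vertices, and these are pairwise adjacent. Hence two vertices that conflict in a hyperedge that is not large are adjacent. By Lemma \ref{lemX}(2), so are the two vertices of a bundle of size 2 that meets $X$. This gives (3).

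Add edges between distinct components until the graph is connected. No face $F_e$ is affected, since it is incident with only one component. Finally, as long as there is a face of length 2, delete one of its two parallel edges. The face on the other side of the deleted edge keeps the same cyclic sequence of vertices. Thus connectivity, (2) and (3) are preserved, and in the end (1) holds as well.
\end{proof}

\subsection{Discharging in $G$}

Call the faces $F_e$ \textit{large}, and all other faces of $G$ \textit{ordinary}. The poles and children of $F_e$ are those of $e$. Write $d(v)$ for the degree of a vertex $v$ in $G$ and $d(F)$ for the length of a face $F$.

For each large face $F$ and each pole $p$ of $F$, we introduce $d(F)-3$ \textit{diagonals} of $F$. They join $p$ to the vertices of $F$ other than $p$ and its two neighbors on the boundary of $F$. Diagonals serve only for counting and are not edges of $G$. They are counted with multiplicity, so two nonconsecutive poles of $F$ are joined by two diagonals of $F$. In total, $F$ has exactly $2(d(F)-3)$ diagonals.

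Let $\delta(v)$ be the number of diagonals with end $v$. By Lemmas \ref{lemStar} and \ref{lemG}(3),
\begin{equation}\label{eq9}
d(v)+\delta(v)\geq 9\qquad\text{for every } v\in X.
\end{equation}

Each vertex $v$ starts with charge $ch(v)=d(v)-8$, and each face $F$ with charge $ch(F)=3d(F)-8$. If $\mathcal F$ is the set of faces of $G$, then Euler's formula shows that the total charge is
\[
8\bigl(|E(G)|-|V(G)|-|\mathcal F|\bigr)=-16.
\]
We move charge by three rules.
\begin{enumerate}[R1.]
\item Every ordinary face sends $\frac13$ to the vertex at each of its corners.
\item Every large face sends 1 to each end of each of its diagonals.
\item Every large face sends 1 to each of its poles and receives 1 from each of its children.
\end{enumerate}

Let $ch^*$ denote the resulting charge. For a vertex $v$, let $\pi(v)$ be the number of large faces of which $v$ is a pole, let $\kappa(v)$ be the number of large faces of which $v$ is a child, and let $\tau(v)$ be the number of corners of ordinary faces at $v$. Then $d(v)=\pi(v)+\kappa(v)+\tau(v)$, and $\kappa(v)\leq 2$ by (M1). The rules give
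\begin{equation}\label{eqV}
ch^*(v)=d(v)+\delta(v)-8+\pi(v)-\kappa(v)+\tfrac13\tau(v).
\end{equation}

\begin{lemma}\label{lemFaces}
$ch^*(F)\geq 0$ for every face $F$.
\end{lemma}

\begin{proof}
Let $k=d(F)$. If $F$ is ordinary, then $ch^*(F)=3k-8-\frac{k}{3}\geq 0$, since $k\geq 3$. If $F$ is large, then it has two poles, $k-2$ children and $2(k-3)$ diagonals. Hence
\[
ch^*(F)=3k-8-4(k-3)-2+(k-2)=0.\qedhere
\]
\end{proof}

\begin{lemma}\label{lemInner}
$ch^*(v)\geq 0$ for every $v\in X$.
\end{lemma}

\begin{proof}
By (\ref{eq9}) and (\ref{eqV}), we have $ch^*(v)\geq 1+\pi(v)-\kappa(v)+\frac13\tau(v)$. So we may assume that $\kappa(v)=2$ and $\pi(v)=0$. Then $d(v)=2+\tau(v)$. Every diagonal at $v$ comes from a pole of one of the two large faces at $v$, so $\delta(v)\leq 4$. Now (\ref{eq9}) yields $\tau(v)\geq 3$, and therefore $ch^*(v)\geq 1-2+1=0$.
\end{proof}

\begin{lemma}\label{lemOuter}
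$\sum_{v\in Y}ch^*(v)>-16$.
\end{lemma}

\begin{proof}
The vertices $x,s,t,y$ are consecutive on the boundaries of both $F_f$ and $F_g$. Hence each of these faces has the diagonals $sy$ and $tx$, and every $v\in Y$ satisfies $d(v)\geq 2$ and $\delta(v)\geq 2$. Moreover, $\pi(v)-\kappa(v)$ equals $2$ for $v\in\{s,t\}$ and is at least $-2$ for $v\in\{x,y\}$. By (\ref{eqV}),
\[
\sum_{v\in Y}ch^*(v)\ \geq\ \sum_{v\in Y}\bigl(d(v)+\delta(v)-8\bigr)\ \geq\ -16.
\]
Suppose that equality holds throughout. Then $d(v)=\delta(v)=2$ for all $v\in Y$. Since $\delta(s)\geq (d(F_f)-3)+(d(F_g)-3)$, the face $F_f$ has length 4. Its boundary is a cycle on $Y$ all of whose vertices have degree 2 in $G$, so it is a component of $G$. This is impossible, because $G$ is connected and $X\neq\emptyset$.
\end{proof}

Lemmas \ref{lemFaces}, \ref{lemInner} and \ref{lemOuter} show that the total final charge exceeds $-16$, although the rules preserve the total. This contradiction proves Theorem \ref{thm9}, and with it Theorem \ref{thm36}.

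\begin{thebibliography}{99}

\bibitem{CPST} Y. Caro, M. Petru\v{s}evski, R. \v{S}krekovski and Zs. Tuza, On strong odd colorings of graphs, Discrete Math. 348 (2025).

\bibitem{CC} I. Choi and H. Chu, On strong odd colorings of sparse graphs, arXiv:2610.34874, 2026.

\bibitem{Czap} J. Czap, Parity vertex coloring of outerplane graphs, Discrete Math. 311 (2011) 2570--2573.

\bibitem{CJ} J. Czap and S. Jendrol', Colouring vertices of plane graphs under restrictions given by faces, Discuss. Math. Graph Theory 29 (2009) 521--543.

\bibitem{CJKS} J. Czap, S. Jendrol', F. Kardo\v{s} and R. Sot\'ak, Facial parity edge colouring of plane pseudographs, Discrete Math. 312 (2012) 2735--2740.

\bibitem{CJV} J. Czap, S. Jendrol' and M. Voigt, Parity vertex colouring of plane graphs, Discrete Math. 311 (2011) 512--520.

\bibitem{FO} H. de Fraysseix and P. Ossona de Mendez, On topological aspects of orientations, Discrete Math. 229 (2001) 57--72.

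\bibitem{GKKPPU} M. Goetze, F. Klute, K. Knauer, I. Parada, J. P. Pe\~na and T. Ueckerdt, Strong odd coloring in minor-closed classes, preprint, 2025.

\bibitem{KRSS} T. Kaiser, O. Ruck\'y, M. Stehl\'{\i}k and R. \v{S}krekovski, Strong parity vertex coloring of plane graphs, Discrete Math. Theor. Comput. Sci. 16 (2014) 143--158.

\bibitem{KP} H. Kwon and B. Park, Strong odd coloring of sparse graphs, preprint, 2024.

\bibitem{MVL} A. J. Manattu, A. Vinay and A. Lakshmanan S, On a conjecture about the strong odd chromatic number of planar graphs, arXiv:2602.03259, 2026.

\bibitem{Pil} M. Pilipczuk, Strong odd colorings in graph classes of bounded expansion, preprint, 2025.

\bibitem{Pyber} L. Pyber, Covering the edges of a graph by \dots, in: Sets, Graphs and Numbers (Budapest, 1991), Colloq. Math. Soc. J\'anos Bolyai 60, North-Holland, 583--610.

\bibitem{Storgel} K. \v{S}torgel, Improved bounds for some facially constrained colorings, Discuss. Math. Graph Theory 43 (2023) 151--158.

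\bibitem{WFW} W. Wang, S. Finbow and P. Wang, An improved bound on parity vertex colourings of outerplane graphs, Discrete Math. 312 (2012) 2782--2787.

\end{thebibliography}

\end{document}
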